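\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\title[The Gaussian Covariance Matrix as a Momentum Map]{The Gaussian Covariance Matrix as a Momentum Map:\\ A Proof by One Trace Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hd}{\mathbb{H}_{d}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
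\newcommand{\Sp}{\mathsf{Sp}(\R^{2d})}
\newcommand{\spa}{\mathfrak{sp}(\R^{2d})}
\newcommand{\sym}{\mathsf{sym}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ins}[1]{\mathbf{i}_{#1}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Ohsawa and Tronci: the covariance matrix of a Gaussian state is an equivariant momentum map for the symplectic group acting on the Siegel upper half space, it is a Poisson map, and it pulls the Kirillov--Kostant--Souriau form back to Siegel's form.
The proof uses one Hermitian matrix, whose real part is the covariance matrix and whose imaginary part is constant.
Equivariance can be read off from the formula for this matrix, and the other three assertions follow from one cyclic permutation under a trace.
\end{abstract}

\maketitle

\section{Introduction}

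\subsection{Background}
Gaussian wave packets are a basic tool of semiclassical mechanics; see, e.g., Heller~\cite{He}, Hagedorn~\cite{Ha}, and the survey of Lasser and Lubich~\cite{LaLu}.
The shape of such a packet can be recorded in two ways.
In position space, the packet centered at the origin is a multiple of $\exp(\rmi x^{T}\cC x/2\hbar)$, where $\cC=\cA+\rmi\cB$ belongs to the Siegel upper half space $\Hd$.
In phase space, its Wigner function is a multiple of $\exp(-\zeta^{T}\sigma(\cC)^{-1}\zeta/\hbar)$, with the \emph{covariance matrix}
\begin{equation}\label{eq:sigma}
\sigma(\cC):=
\begin{bmatrix}
\cB^{-1} & \cB^{-1}\cA\\
\cA\cB^{-1} & \cA\cB^{-1}\cA+\cB
\end{bmatrix}.
\end{equation}
Each description carries a Hamiltonian structure.
Ohsawa and Leok~\cite{OhLe} worked with a symplectic form in the variable $\cC$, and Bonet-Luz and Tronci~\cite{BoTr} with a Lie--Poisson bracket for the moments of the Wigner function.
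Ohsawa and Tronci~\cite[Theorem~3.2]{OhTr} connected the two by proving that $\sigma$ is a momentum map.

\subsection{Motivation}
The proof in \cite{OhTr} treats the parts of the theorem by different means.
The momentum map is found by expanding the infinitesimal generators in real blocks, contracting them with the symplectic form, and recognizing the result as a differential.
Equivariance is obtained by identifying $\Hd$ with $\Sp/\mathsf{U}(d)$ and lifting to the group through a section containing $\cB^{1/2}$.
The remaining parts are deduced from general theorems, among them Kostant's coadjoint orbit covering theorem.

Skerritt~\cite{Sk}, building on the symplectic reduction of Ohsawa~\cite{Oh}, reached the same map through a dual pair and a Lagrangian Grassmannian.
He compares Siegel's form with the orbit form at the point $\rmi I_{d}$ and extends the comparison by Siegel's invariance theorem~\cite{Si}; see \cite[Section~6.5]{Sk}.
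The correspondence also appears in the language of compatible complex structures, in Shelukhin~\cite{Sh} and in Garc\'ia-Prada, Salamon, and Trautwein~\cite[Remarks~2.3 and~2.4]{GST}, where the K\"ahler isometry with $\Hd$ is stated without proof.

The shortest earlier route known to us is Skerritt's with the dual pair removed.
Besides equivariance and transitivity, it needs a proof that Siegel's form is invariant and a calculation in the tangent space at the base point.
Our aim is to replace both by a single identity, valid at every point, that involves no block calculation.

\subsection{Main Results and Outline}
We prove all four parts of the theorem of Ohsawa and Tronci, restated as Theorem~\ref{thm:main}, from the definitions.
Put $Z=\left[\begin{smallmatrix}I_{d}\\ \cC\end{smallmatrix}\right]$.
The covariance matrix is the real part of $\Gamma=Z\cB^{-1}Z^{*}$, and the infinitesimal generator of a symmetric matrix $\xi$ is $Z^{T}\xi Z$.
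When two generators are inserted in Siegel's form, the factors regroup into $\Im\tr(\xi\Gamma\eta\overline{\Gamma})$, and this is the Kirillov--Kostant--Souriau form.
We never differentiate the formula \eqref{eq:sigma}, and we use no isotropy group, matrix square root, invariance theorem, or covering theorem.

The matrix $\Gamma$ is not new.
Its real and imaginary parts, and the fact that it depends only on the column space of $Z$, are known in the theory of Hagedorn wave packets; see Lasser, Schubert, and Troppmann~\cite[Section~2]{LST}, Dietert, Keller, and Troppmann~\cite{DKT}, and \cite[Section~6.5]{LaLu}.
Viewing the action as an action on column spaces is classical, and our last steps toward parts (iii) and (iv) are the textbook ones~\cite{MaRa}, written out.
The contribution here is the use of $\Gamma$ in the identity \eqref{eq:key} and the resulting proof.

Section~\ref{sec:setting} fixes the conventions, which agree with those of \cite{OhTr}.
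Section~\ref{sec:main} contains the theorem and its proof, and Section~\ref{sec:dynamics} recovers the equations of motion.

\section{Siegel Upper Half Space and Symplectic Algebra}\label{sec:setting}

\subsection{Symplectic Form and Group Action}
Write $\sym(n,\R)$ and $\sym(n,\C)$ for the real and complex $n\times n$ matrices equal to their transposes, and $Z^{*}$ for $\overline{Z}{}^{T}$.
The space
\[
\Hd:=\{\cC=\cA+\rmi\cB \mid \cA,\cB\in\sym(d,\R),\ \cB>0\}
\]
is a convex open subset of $\sym(d,\C)$.
Its symplectic form is $\Omega_{\Hd}:=-\sum_{j,k}\dd(\cB^{-1})_{jk}\wedge\dd\cA_{jk}$.
Since $\dd(\cB^{-1})=-\cB^{-1}(\dd\cB)\cB^{-1}$, its value on tangent vectors $U,V\in\sym(d,\C)$ at $\cC$ is
\begin{equation}\label{eq:Omega}
\Omega_{\Hd}(U,V)=\Im\tr\bigl(\cB^{-1}U\cB^{-1}\overline{V}\bigr).
\end{equation}
Hamiltonian vector fields and the Poisson bracket are defined by $\ins{X_{F}}\Omega_{\Hd}=\dd F$ and $\{F,G\}_{\Hd}:=\Omega_{\Hd}(X_{F},X_{G})$.

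Let $\JJ:=\left[\begin{smallmatrix}0&I_{d}\\-I_{d}&0\end{smallmatrix}\right]$, and let $\Sp$ be the group of real matrices $S$ with $S^{T}\JJ S=\JJ$.
In terms of the $d\times d$ blocks of $S$, its action on $\Hd$ is
\begin{equation}\label{eq:action}
\Phi_{S}(\cC):=(S_{21}+S_{22}\cC)(S_{11}+S_{12}\cC)^{-1}.
\end{equation}
The classical check that this is a well-defined left action is recalled in Appendix~\ref{app}.

\subsection{Symmetric Matrices and Coadjoint Orbits}
We represent the Lie algebra $\spa$ by $\sym(2d,\R)$ through $\xi\mapsto\tilde{\xi}:=\JJ^{T}\xi$, and its dual by $\sym(2d,\R)$ through the pairing $\ip{\mu}{\xi}:=\tr(\mu\xi)$.
The Lie bracket and the coadjoint actions then read
\[
[\xi,\eta]_{\sym}=\xi\JJ^{T}\eta-\eta\JJ^{T}\xi,
\qquad
\Ad^{*}_{S^{-1}}\mu=S\mu S^{T},
\qquad
\ad^{*}_{\xi}\mu=\JJ\xi\mu-\mu\xi\JJ,
\]
so that $\langle\ad^{*}_{\xi}\mu,\eta\rangle=\ip{\mu}{[\xi,\eta]_{\sym}}$.
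The $(+)$-Lie--Poisson bracket, and the Kirillov--Kostant--Souriau (KKS) form on a coadjoint orbit $\cO$, are
\begin{equation}\label{eq:KKS}
\{F,G\}^{+}_{\sym}(\mu):=\ip{\mu}{\Bigl[\frac{\delta F}{\delta\mu},\frac{\delta G}{\delta\mu}\Bigr]_{\sym}},
\qquad
\Omega^{+}_{\cO}(\mu)(\ad^{*}_{\xi}\mu,\ad^{*}_{\eta}\mu):=\ip{\mu}{[\xi,\eta]_{\sym}},
\end{equation}
where $\delta F/\delta\mu\in\sym(2d,\R)$ is the gradient of $F$ with respect to the pairing.

\section{Momentum Map via a Trace Identity}\label{sec:main}

The infinitesimal generator of $\xi\in\sym(2d,\R)$ is the vector field $\xi_{\Hd}(\cC):=\frac{\mathrm{d}}{\mathrm{d}t}\Phi_{\exp(t\tilde{\xi})}(\cC)\big|_{t=0}$.

\begin{theorem}[Ohsawa and Tronci~\cite{OhTr}]\label{thm:main}
The covariance matrix $\sigma\colon\Hd\to\sym(2d,\R)\cong\spa^{*}$ has the following properties.
\begin{enumerate}
\item[(i)] It is a momentum map for $\Phi$, i.e., $\ins{\xi_{\Hd}}\Omega_{\Hd}=\dd\ip{\sigma}{\xi}$ for all $\xi\in\sym(2d,\R)$.
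\item[(ii)] It is equivariant, i.e., $\sigma\circ\Phi_{S}=\Ad^{*}_{S^{-1}}\sigma$ for all $S\in\Sp$.
\item[(iii)] It is Poisson, i.e., $\{F\circ\sigma,G\circ\sigma\}_{\Hd}=\{F,G\}^{+}_{\sym}\circ\sigma$ for all smooth functions $F,G$ on $\sym(2d,\R)$.
\item[(iv)] Its image is a coadjoint orbit $\cO$, and $\sigma^{*}\Omega^{+}_{\cO}=\Omega_{\Hd}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $Z=Z(\cC):=\left[\begin{smallmatrix}I_{d}\\ \cC\end{smallmatrix}\right]$.
Then $Z^{*}\JJ Z=\cC-\overline{\cC}=2\rmi\cB$, and
\begin{equation}\label{eq:Gamma}
\Gamma:=Z\cB^{-1}Z^{*}
=\begin{bmatrix}\cB^{-1}&\cB^{-1}\overline{\cC}\\ \cC\cB^{-1}&\cC\cB^{-1}\overline{\cC}\end{bmatrix}
=\sigma+\rmi\JJ^{T}.
\end{equation}

\smallskip\noindent\emph{Equivariance.}
The expression $\Gamma=2\rmi Z(Z^{*}\JJ Z)^{-1}Z^{*}$ is unchanged when $Z$ is multiplied on the right by an invertible matrix, and it becomes $S\Gamma S^{T}$ when $Z$ is replaced by $SZ$.
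By \eqref{eq:action}, $Z(\Phi_{S}(\cC))=SZ\,(S_{11}+S_{12}\cC)^{-1}$.
Hence $\Gamma\circ\Phi_{S}=S\Gamma S^{T}$, and the real part of this equation is (ii).
Differentiating (ii) along $S=\exp(t\tilde{\eta})$ gives
\begin{equation}\label{eq:dsigma}
T\sigma\cdot\eta_{\Hd}=-\ad^{*}_{\eta}\sigma.
\end{equation}

\smallskip\noindent\emph{The trace identity.}
Differentiating \eqref{eq:action} at the identity and using $\begin{bmatrix}-\cC&I_{d}\end{bmatrix}=Z^{T}\JJ$, we get
\begin{equation}\label{eq:generator}
\xi_{\Hd}=\begin{bmatrix}-\cC&I_{d}\end{bmatrix}\tilde{\xi}Z=Z^{T}\xi Z.
\end{equation}
Insert two such vectors in \eqref{eq:Omega}, move $\cB^{-1}Z^{T}$ to the end of the trace, and apply \eqref{eq:Gamma}:
\begin{equation}\label{eq:key}
\begin{split}
\Omega_{\Hd}(\xi_{\Hd},\eta_{\Hd})
&=\Im\tr\bigl(\cB^{-1}Z^{T}\xi\,Z\cB^{-1}Z^{*}\,\eta\overline{Z}\bigr)
=\Im\tr\bigl(\xi\Gamma\eta\overline{\Gamma}\bigr)\\
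&=\tr\bigl(\xi\JJ^{T}\eta\sigma-\xi\sigma\eta\JJ^{T}\bigr)
=\ip{\sigma}{[\xi,\eta]_{\sym}}.
\end{split}
\end{equation}
Every tangent vector $U$ at $\cC$ is the value of a generator.
Indeed, with $Y:=\frac{1}{2}(\Im U)\cB^{-1}$, the matrix $X:=U-Y\cC-\cC Y^{T}$ is real and symmetric, and $U=Z^{T}\left[\begin{smallmatrix}X&Y\\Y^{T}&0\end{smallmatrix}\right]Z$.

\smallskip\noindent\emph{Proof of (i).}
By \eqref{eq:dsigma} and \eqref{eq:key},
\[
\dd\ip{\sigma}{\xi}\cdot\eta_{\Hd}
=-\langle\ad^{*}_{\eta}\sigma,\xi\rangle
=\ip{\sigma}{[\xi,\eta]_{\sym}}
=\Omega_{\Hd}(\xi_{\Hd},\eta_{\Hd}),
\]
and $\eta_{\Hd}(\cC)$ is an arbitrary tangent vector.

\smallskip\noindent\emph{Proof of (iii).}
Fix $\cC$, and let $\xi$ and $\eta$ be the gradients of $F$ and $G$ at $\sigma(\cC)$.
By the chain rule and (i), $X_{F\circ\sigma}=\xi_{\Hd}$ and $X_{G\circ\sigma}=\eta_{\Hd}$ at $\cC$.
Thus (iii) at $\cC$ is \eqref{eq:key}.

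\smallskip\noindent\emph{Proof of (iv).}
Because the generators fill each tangent space, the orbit maps $S\mapsto\Phi_{S}(\cC)$ are submersions.
The orbits are therefore open, and since $\Hd$ is connected there is only one.
By (ii), $\sigma$ maps it onto a coadjoint orbit $\cO$.
It is smooth as a map into $\cO$, because its composition with an orbit map is $S\mapsto S\sigma(\cC)S^{T}$.
Finally, \eqref{eq:dsigma}, \eqref{eq:KKS}, and \eqref{eq:key} give
\[
(\sigma^{*}\Omega^{+}_{\cO})(\xi_{\Hd},\eta_{\Hd})
=\Omega^{+}_{\cO}(\ad^{*}_{\xi}\sigma,\ad^{*}_{\eta}\sigma)
=\Omega_{\Hd}(\xi_{\Hd},\eta_{\Hd}). \qedhere
\]
\end{proof}

\begin{remark}
The map $\sigma$ is the only equivariant momentum map, so it is \emph{the} momentum map $\mathbf{J}$ of \cite{OhTr}.
Any other differs from it by a constant $\mu$ with $S\mu S^{T}=\mu$ for all $S\in\Sp$.
As $\Sp$ is transitive on nonzero vectors, the quadratic form of $\mu$ takes the same value at $v$ and $2v$, and hence $\mu=0$.
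\end{remark}

\begin{remark}
Since $\sigma(\rmi I_{d})=I_{2d}$, the orbit in (iv) is $\cO=\{SS^{T}\mid S\in\Sp\}$.
By \eqref{eq:sigma}, $\sigma\colon\Hd\to\cO$ has the smooth inverse $\Sigma\mapsto(\Sigma_{21}+\rmi I_{d})\Sigma_{11}^{-1}$, so it is a symplectomorphism.
The invariance of $\Omega_{\Hd}$ under $\Phi$, which we did not assume, follows from (ii), (iv), and the invariance of the KKS form.
\end{remark}

\begin{remark}
The identity \eqref{eq:key} has a counterpart in physics, which the proof does not use.
The matrix $\frac{\hbar}{2}\overline{\Gamma}$ is the two-point function of the Gaussian state; see, e.g., Hackl and Bianchi~\cite{HaBi}.
Traces of the form $\tr(\xi\Gamma\eta\overline{\Gamma})$ are the ones that Wick's theorem produces for correlations of two quadratic observables, and such correlations make up the quantum geometric tensor of Provost and Vall\'ee~\cite{PrVa}.
\end{remark}

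\section{Dynamics of Width and Covariance Matrices}\label{sec:dynamics}

The formulas in the proof also give the collective dynamics of \cite[Section~4]{OhTr}, in both sets of variables.

\begin{corollary}
Let $h$ be a smooth function on $\sym(2d,\R)$.
Along the Hamiltonian flow of $h\circ\sigma$ on $\Hd$, the matrices $\cC$ and $\Sigma=\sigma(\cC)$ satisfy
\[
\dot{\cC}=Z^{T}\frac{\delta h}{\delta\Sigma}Z,
\qquad
\dot{\Sigma}=-\ad^{*}_{\delta h/\delta\Sigma}\Sigma.
\]
\end{corollary}

\begin{proof}
As in the proof of (iii), $X_{h\circ\sigma}(\cC)$ is the value at $\cC$ of the generator of $\delta h/\delta\Sigma$.
Apply \eqref{eq:generator} and \eqref{eq:dsigma}.
\end{proof}

For a particle of mass $m$ in a quadratic potential $V$, take $h(\Sigma)=-\tr(\Sigma K)$, where $K=\left[\begin{smallmatrix}D^{2}V&0\\0&I_{d}/m\end{smallmatrix}\right]$ is the Hessian of the classical Hamiltonian.
The two equations become Heller's Riccati equation $\dot{\cC}=-D^{2}V-\cC^{2}/m$ and the linear equation $\dot{\Sigma}=\JJ K\Sigma-\Sigma K\JJ$.

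\appendix

\section{The Linear Fractional Action}\label{app}

We recall why \eqref{eq:action} defines an action; the fact is due to Siegel~\cite{Si}.
Write $SZ(\cC)=\left[\begin{smallmatrix}M\\N\end{smallmatrix}\right]$, so that \eqref{eq:action} reads $\Phi_{S}(\cC)=NM^{-1}$.
From $Z^{T}\JJ Z=0$, $Z^{*}\JJ Z=2\rmi\cB$, and $S^{T}\JJ S=\JJ$ we have
\[
M^{T}N-N^{T}M=0,
\qquad
M^{*}N-N^{*}M=2\rmi\cB.
\]
If $Mx=0$, the second relation gives $x^{*}\cB x=0$, so $x=0$.
Thus $M$ is invertible.
The first relation then says that $NM^{-1}$ is symmetric, and the second that its imaginary part is $(M^{-1})^{*}\cB M^{-1}>0$.
Finally, $\Phi_{S}(\cC)$ is the unique $\cC'$ for which $Z(\cC')$ and $SZ(\cC)$ have the same column space, whence $\Phi_{SS'}=\Phi_{S}\circ\Phi_{S'}$.

\end{document}
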